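\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Insertion maps for Grassmannian cluster algebras\\ and tree webs in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
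\noindent An $\SL_m$-web is a planar graph which encodes an invariant of $n$ vectors in $\CC^m$, or equivalently, an element of the homogeneous coordinate ring of $\Gr(m,n)$. For $m=3$, Fomin and Pylyavskyy (2016) showed that webs which are trees give cluster variables. We prove that for every $m$, the invariant of a planar forest is a scalar multiple of a cluster monomial, and that a multilinear tree gives a single cluster variable. This settles the tree case of a conjecture of Lam (2016) on Chow--Lam forms and the dual canonical basis, which Lam, Li, and Zaffalon (2026) had verified for $m=3$, for $m=4$, and in degree two. We also prove cluster adjacency, for every $m$, for the positroid cells given by balanced plabic trees. These results follow from a closure property of cluster monomials: they are preserved when one vector is specialized to the intersection of a span of its left neighbours with a span of its right neighbours. The proofs use $g$-vectors, $F$-polynomials, and the Grassmann--Cayley algebra.
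\end{abstract}

\tableofcontents

\section{Introduction}

Cluster variables are defined by a recursion, and it is usually difficult to recognize one from a formula. Even in the coordinate ring of a Grassmannian $\Gr(m,n)$, there are infinitely many of them outside of a few small cases, and a polynomial with a short description may lie many mutations away from any familiar seed. Fomin and Pylyavskyy \cite{FP16} proposed that for $m=3$, the question is governed by pictures: cluster monomials should be the invariants which can be drawn both without crossings and without cycles. The basic case, which they established, is that of a single diagram with both properties.

For larger $m$, planar trees still define invariants, by iterated sums and intersections of subspaces. These invariants occur in the study of the amplituhedron, as equations for the boundaries of projected positroid cells \cite{Lam16,EPSTW25,LLZ26}. In this paper we show that they are cluster monomials for all $m$. Our argument uses neither a web basis nor an explicit sequence of mutations. Instead, we find one elementary substitution which preserves cluster monomials, and show that every planar tree can be assembled from it.

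\subsection{Webs and cluster variables}

Fix $m\ge2$ and let $V:=\CC^m$. For $n\ge m+1$, let $R_n:=\CC[V^n]^{\SL(V)}$ be the ring of invariants of $n$ vectors $v_1,\dots,v_n$, which we call \defn{columns}. This is the homogeneous coordinate ring of $\Gr(m,n)$, and it is a cluster algebra by work of Scott \cite{Sco06}. We count frozen variables as cluster variables, and we do not invert them. Let $\calM_n\subseteq R_n$ denote the set of scalar multiples of cluster monomials, including $0$.

An \defn{$\SL_m$-web} is a bipartite graph $W$ embedded in a disk, with black boundary vertices $1,\dots,n$ in cyclic order. Each edge has a multiplicity in $\{1,\dots,m-1\}$. The multiplicities at each interior vertex sum to $m$, and edges at the boundary have multiplicity $1$. A boundary vertex may have any degree. Contracting tensors along the edges gives the \defn{web invariant} $[W]\in R_n$ (see Section~\ref{sec:webs}). We call $W$ a \defn{forest} if it has no cycles once each boundary vertex is split into leaves, one for each incident edge.

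The main result of this paper is the following.

\begin{theorem}\label{thm:main}
Let $m\ge 2$, and let $W$ be an $\SL_m$-web which is a forest.
\begin{enumerate}[(i)]
\item The invariant $[W]$ is a scalar multiple of a cluster monomial of $R_n$.
\item If $W$ is a single tree, and every boundary vertex has degree at most $1$, then $[W]$ is a nonzero scalar multiple of a cluster variable.
\end{enumerate}
\end{theorem}

In particular, disjoint trees drawn in the same disk give compatible cluster variables. The scalar in part (i) can be zero when a boundary vertex is used more than once. For trees with $m=3$, the result is due to Fomin and Pylyavskyy \cite[Section 8]{FP16}. We refer to \cite{Fra20,FrP23} for their conjectures in higher rank.

\begin{example}
Write $v_{123}$ for $v_1\wedge v_2\wedge v_3$, and $\cap$ for the meet of the Grassmann--Cayley algebra. For $m=5$, the expression
\[
\big((v_{123}\cap v_{456})\wedge v_7\wedge v_8\big)\cap v_{9,10,11}\cap v_{12,13,14,15}
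\]
is the invariant of a tree web, and has degree $3$ in the Pl\"ucker coordinates. By Theorem~\ref{thm:main}, it is proportional to a cluster variable of $\Gr(5,15)$. Planarity cannot be dropped: for $m=2$, two crossing arcs give $\Delta_{13}\Delta_{24}$, which is not a cluster monomial.
\end{example}

\subsection{Insertion maps}

We now describe the substitution behind Theorem~\ref{thm:main}. Let $w_1,\dots,w_{m+1}$ be cyclically consecutive columns among $v_1,\dots,v_n$, and put $\delta_k:=\det(w_1,\dots,\widehat{w_k},\dots,w_{m+1})$. For $1\le a\le m$, Cramer's rule gives a vector
\begin{equation}\label{eq:u}
u:=\sum_{k=1}^{a}(-1)^k\delta_kw_k=-\sum_{k=a+1}^{m+1}(-1)^k\delta_kw_k
\end{equation}
which lies in $\langle w_1,\dots,w_a\rangle\cap\langle w_{a+1},\dots,w_{m+1}\rangle$. The corresponding \defn{insertion map} $\iota:V^n\to V^{n+1}$ places $u$ between $w_a$ and $w_{a+1}$, and keeps all of the original columns.

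\begin{theorem}\label{thm:insertion}
If $\iota:V^n\to V^{n+1}$ is an insertion map and $x\in\calM_{n+1}$, then $x\circ\iota\in\calM_n$.
\end{theorem}

\begin{example}
Let $m=3$, $n=6$, and $a=2$, and insert $u$ between $v_6$ and $v_1$. The Pl\"ucker coordinate $\Delta_{347}$ pulls back to $\pm v_{34}\wedge(v_{56}\cap v_{12})$, which is one of the two quadratic cluster variables of $\Gr(3,6)$. For $a=1$ and any $m$, the vector $u$ is a frozen variable times its left neighbour, up to sign. In this case the theorem implies that cluster monomials are preserved, or sent to zero, when two adjacent columns are set equal.
\end{example}

Vectors of the form \eqref{eq:u} appear in Fraser's braid group action \cite{Fra20} and in the promotion maps of \cite{ELPSTW23,EPSTW25}. Those works establish cluster properties of particular maps by comparing seeds. An insertion map sends some frozen variables to zero, so we treat it instead as a degeneration. It extracts an extreme coefficient of a Laurent expansion, which we control using $g$-vectors.

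By composing insertions and deletions of columns, we obtain a result more general than Theorem~\ref{thm:main}(i). Namely, any planar computation which copies, joins, and intersects adjacent subspaces produces an element of $\calM_n$. We state this precisely as Theorem~\ref{thm:circuit}.

\subsection{Applications to positroid varieties}

We identify a full-rank matrix $(v_1,\dots,v_n)$ with its row span $X\in\Gr(m,n)$.

\subsubsection{Lam's conjecture for trees}

Let $\Pi\subseteq\Gr(d,n)$ be a positroid variety. Lam \cite[Conjecture 19.8]{Lam16} conjectured that the variety of $(n-m)$-planes containing a point of $\Pi$ has an ideal generated by elements of the dual canonical basis. When $\dim\Pi=dm-1$ and this variety is a hypersurface, its equation, written in terms of the kernel plane $X$, is the \defn{Chow--Lam form} of $\Pi$.

Lam, Li, and Zaffalon \cite{LLZ26} report that a counterexample to the general conjecture has been announced, and ask under what conditions it holds. They study \defn{$\SL(m)$-trees}, which are the trees $\Gamma$ underlying a web in which all boundary vertices have degree $1$ and no interior vertex has degree $2$. For such a tree with $m\ge3$ and $n=dm$ leaves, $d\ge2$, they prove that the Chow--Lam form of $\Pi_\Gamma\subseteq\Gr(d,n)$ is proportional to the web invariant \cite[Theorem 6.1]{LLZ26}. They deduce Lam's conjecture for these trees when $d=2$, $m=3$, or $m=4$ \cite[Theorem 6.3]{LLZ26}. We remove these restrictions.

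\begin{corollary}\label{cor:lam}
Let $\Gamma$ be an $\SL(m)$-tree with $dm$ leaves, where $m\ge3$ and $d\ge2$. Up to a nonzero scalar, the Chow--Lam form of $\Pi_\Gamma$ is a cluster variable, and belongs to the dual canonical basis.
\end{corollary}

\begin{proof}
The first claim follows from \cite[Theorem 6.1]{LLZ26} and Theorem~\ref{thm:main}(ii). Cluster monomials of $R_n$ belong to the dual canonical basis by \cite{Qin17,KKKO18}; see \cite{CDFL20} for the formulation for Grassmannians.
\end{proof}

\subsubsection{Cluster adjacency}\label{sec:adjacencyintro}

Now suppose that $\Pi\subseteq\Gr(k,n)$ has dimension $km$, and that a general $X^\perp$ contains exactly one point of $\Pi$. The coordinates of this point are rational functions of $X$. The \emph{cluster adjacency} conjectures, formulated for $m=4$ in \cite{DFG19,MSSV19}, predict that the poles of the associated differential form are given by compatible cluster variables. Statements of this kind are known for $m=2$ \cite{LPSV19,PSBW23}, and for BCFW cells when $m=4$ \cite{ELPSTW23}. We prove such a statement for trees, for all $m$.

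A \defn{plabic tree} $G$ is a tree embedded in a disk, whose leaves $1,\dots,n$ lie on the boundary in cyclic order, and whose other vertices are coloured black or white. To each directed edge $e$ we assign a degree $a_e$ and an element $A_e\in\Lambda^{a_e}V$, as follows. If $e$ leaves the leaf $i$, then $a_e:=1$ and $A_e:=v_i$. Otherwise, let $e_1,\dots,e_s$ be the other edges at the tail of $e$, directed into it, and set
\begin{equation}\label{eq:recursion}
\begin{aligned}
A_e&:=A_{e_1}\wedge\dots\wedge A_{e_s}, & a_e&:=\textstyle\sum_k a_{e_k} &&\text{if the tail is white},\\
A_e&:=A_{e_1}\cap\dots\cap A_{e_s}, & a_e&:=m-\textstyle\sum_k(m-a_{e_k}) &&\text{if the tail is black}.
\end{aligned}
\end{equation}
We call $G$ \defn{balanced} if $1\le a_e\le m$ and $a_e+a_{\bar e}=m+1$ for all $e$, where $\bar e$ is the reverse of $e$. Such trees were studied under the name \emph{amplitrees} by Even-Zohar, Parisi, Sherman-Bennett, Tessler, and Williams \cite{EPSTW25}. If $e$ points into the leaf $j$, then $a_e=m$, so $A_e$ is a scalar. We denote it by $t_j\in R_n$.

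A \defn{flow} on $G$ consists of scalars $\tau_1,\dots,\tau_n$ and a vector $\xi_f\in V$ for each undirected edge $f$, subject to three conditions:
\begin{itemize}
\item the vector at leaf $i$ is $\tau_iv_i$;
\item the vectors at a black vertex are equal;
\item the vectors at a white vertex sum to zero.
\end{itemize}
These are vector-relation configurations \cite{AGPR24} in a fixed gauge.

\begin{theorem}\label{thm:adjacency}
Let $G$ be a balanced plabic tree.
\begin{enumerate}[(i)]
\item The product $t_1\cdots t_n$ is a nonzero scalar multiple of a cluster monomial.
\item Wherever $t_1\cdots t_n\ne0$, there is a unique nonzero flow up to scale, and all of its $\tau_i$ are nonzero. There is one cluster of $R_n$ such that every ratio $\tau_i/\tau_j$ is a scalar multiple of a Laurent monomial in that cluster.
\end{enumerate}
\end{theorem}

Here is the relation to positroids. Eliminating the vectors on interior edges leaves the equations $\sum_i r_i\tau_iv_i=0$, where $r$ runs over a subspace $R_G\subseteq\CC^n$. Since $G$ is a tree, its positroid variety is the closure of the orbit of $R_G$ under rescaling of coordinates. Hence the ratios $\tau_i/\tau_j$ are torus coordinates for the point of this orbit which lies in $X^\perp$, and part (ii) describes all of their zeros and poles.

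\begin{example}
Let $m=4$, and join one black vertex to three white vertices, each carrying three leaves. Then $t_1=\pm v_{23}\wedge(v_{456}\cap v_{789})$, and $t_2,\dots,t_9$ are given by similar formulas. Theorems~\ref{thm:main} and~\ref{thm:adjacency} say that these nine quadrics are, up to scalars, cluster variables in a common cluster of $\Gr(4,9)$.
\end{example}

\subsection{Outline}

Section~\ref{sec:background} collects the facts that we need about webs and cluster algebras. We prove Theorem~\ref{thm:insertion} in Section~\ref{sec:insertion}. In Section~\ref{sec:circuits} we introduce planar circuits, and show that they compute cluster monomials. In Section~\ref{sec:trees} we deduce Theorems~\ref{thm:main} and~\ref{thm:adjacency}. Section~\ref{sec:discussion} contains some open problems.

\section{Background}\label{sec:background}

\subsection{Joins, meets, and webs}\label{sec:webs}

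Fix a volume element $\vol\in\Lambda^mV$, and use it to identify $\Lambda^mV$ with $\CC$ and $\Lambda^aV$ with $\Lambda^{m-a}V^*$. The \defn{join} is the exterior product $\wedge$ of $\Lambda V$. The \defn{meet}
\[
\cap:\Lambda^aV\otimes\Lambda^bV\to\Lambda^{a+b-m}V
\]
is the exterior product of $\Lambda V^*$, under this identification. Since $\calM_n$ is closed under scaling, signs will never matter. Up to sign, both products are associative and commutative, with units $1$ and $\vol$, respectively. They give the same scalar when $a+b=m$.

A nonzero decomposable $A\in\Lambda^aV$ represents an $a$-dimensional subspace $\langle A\rangle$. Let $B$ be another such element, of degree $b$.
\begin{itemize}
\item We have $A\wedge B\ne0$ if and only if $\langle A\rangle\cap\langle B\rangle=0$. In this case the join represents the sum.
\item We have $A\cap B\ne0$ if and only if $\langle A\rangle+\langle B\rangle=V$. In this case the meet represents the intersection.
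\end{itemize}

The invariant of a web is defined as follows (see \cite[Section 2.2]{LLZ26}). An edge of multiplicity $c$ carries $\Lambda^cV$. At a white vertex we place the exterior product to $\Lambda^mV$, at an interior black vertex we place the dual tensor, and at the boundary vertex $i$ we place copies of $v_i$. We then contract along all edges.

For a tree, we can contract from the leaves toward a root. Consider a branch which ends in an edge $e$ of multiplicity $c$. It contracts to an element of $\Lambda^cV$ if the tail of $e$ is black, and to an element of $\Lambda^cV^*=\Lambda^{m-c}V$ if the tail is white. By the definitions of join and meet, this element is $\pm A_e$, as in \eqref{eq:recursion}. In particular, $1\le a_e\le m-1$. If the root is white, then the invariant is the join of the elements arriving at the root, up to sign. The invariant of a forest is the product over its components.

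\subsection{Cluster algebras}

We assume familiarity with skew-symmetric cluster algebras of geometric type \cite{FZ07}. Let $\Sigma$ be a seed, with variables $p_i$ and exchange matrix $(b_{ij})$. For a mutable index $j$, set $\hat y_j:=\prod_ip_i^{b_{ij}}$, where $i$ runs over both mutable and frozen indices. This is the ratio of the two monomials in the exchange relation at $j$. Under mutation at $j$, we have \cite[Proposition 3.9]{FZ07}
\begin{equation}\label{eq:ymutation}
\hat y_j'=\hat y_j^{-1},\qquad \hat y_i'=\hat y_i\,\hat y_j^{\max(b_{ji},0)}(1+\hat y_j)^{-b_{ji}}\quad(i\ne j).
\end{equation}

A \defn{localized cluster monomial} is a cluster monomial times a Laurent monomial in the frozen variables. By the separation formula \cite[Corollary 6.3]{FZ07}, every localized cluster monomial $x$ can be written in terms of $\Sigma$ as
\begin{equation}\label{eq:separation}
x=z\cdot\prod_{j\text{ mutable}}p_j^{g_j}\cdot F(\hat y).
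\end{equation}
Here $z$ is a Laurent monomial in the frozen variables, $g=g^\Sigma(x)$ is the \defn{$g$-vector} of $x$, and $F$ is its \defn{$F$-polynomial}. Within one cluster, $g$-vectors add and $F$-polynomials multiply. We use the following two results.

\begin{theorem}[Derksen, Weyman, and Zelevinsky {\cite[Theorems 1.7 and 5.1, Section 9]{DWZ10}}]\label{thm:dwz}
\leavevmode
\begin{enumerate}[(i)]
\item Every $F$-polynomial has constant term $1$. The $g$-vectors of the variables in one cluster weakly agree in sign in each coordinate.
\item Mutating $\Sigma$ at $j$ changes the $g$-vector of a cluster monomial by
\[
g_j'=-g_j,\qquad g_i'=g_i+\max(b_{ij},0)\,g_j-b_{ij}\min(g_j,0)\quad(i\ne j).
\]
\item For each cluster variable, there is a finite-dimensional nilpotent representation $M$ of a quiver on the mutable indices such that
\[
F=\sum_{\mathbf d}\chi\big(\Gr_{\mathbf d}(M)\big)\,y^{\mathbf d}
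\qquad\text{and}\qquad \dim\Hom(S_j,M)=\max(-g_j,0).
\]
Here $\Gr_{\mathbf d}(M)$ is the variety of subrepresentations with dimension vector $\mathbf d$, and $S_j$ is the simple representation at $j$.
\end{enumerate}
\end{theorem}

The last equality is the identity $h_j=\min(0,g_j)$, conjectured in \cite[Conjecture 6.10]{FZ07}.

\begin{theorem}[Cao and Li \cite{CL20}]\label{thm:caoli}
\leavevmode
\begin{enumerate}[(i)]
\item \textup{(Enough $g$-pairs.)} Let $I$ be a set of mutable indices, and let $x$ be a cluster monomial. Then there exist a seed $\Sigma'$, obtained from $\Sigma$ by mutations in $I$, and a monomial $x'$ in the variables of $\Sigma'$ indexed by $I$, such that $g^\Sigma(x)$ and $g^\Sigma(x')$ agree in all coordinates in $I$.
\item If every two elements of a set of cluster variables lie in a common cluster, then the whole set lies in a cluster.
\end{enumerate}
\end{theorem}

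\subsection{The cluster structure on the Grassmannian}

Write $[a,b]:=\{a,a+1,\dots,b\}$, and let $\Delta_J$ be the determinant of the columns indexed by $J$. The \defn{rectangles seed} $\Sigma_n$ of $R_n$ (see \cite{Sco06} and \cite[Section 6.7]{FWZ}) consists of $p_\emptyset:=\Delta_{[1,m]}$ and
\[
p_{i,j}:=\Delta_{[1,m-i]\cup[m-i+j+1,\,m+j]}\qquad(1\le i\le m,\ 1\le j\le n-m).
\]
The index $(i,j)$ is mutable when $i<m$ and $j<n-m$. With the convention $p_{0,j}=p_{i,0}=p_\emptyset$, we have
\begin{equation}\label{eq:yhat}
\hat y_{i,j}=\frac{p_{i-1,j}\;p_{i,j-1}\;p_{i+1,j+1}}{p_{i+1,j}\;p_{i,j+1}\;p_{i-1,j-1}}.
\end{equation}
The frozen variables are the determinants of $m$ cyclically consecutive columns. Cluster monomials are homogeneous in each column, and a cyclic rotation of the columns permutes them up to sign. Thus $\calM_n$ depends only on the cyclic order of the columns.

Cluster variables are irreducible in $R_n$ and pairwise non-proportional \cite{GLS13}. Since $\SL(V)$ is connected and has no nontrivial characters, every factor of a nonzero invariant is invariant. Hence cluster variables are also irreducible in $\CC[V^n]$, and unique factorization gives:

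\begin{lemma}\label{lem:factor}
If $f,h\in\CC[V^n]$ satisfy $h\ne0$ and $hf\in\calM_n$, then $f\in\calM_n$.
\end{lemma}

\section{Initial forms and the insertion theorem}\label{sec:insertion}

\subsection{Initial forms of cluster monomials}

Let $\omega$ assign an integer weight to each variable of a seed $\Sigma$. This defines an action of $\CC^*$ on the field of rational functions, so we may speak of homogeneous rational functions and their weights. For a nonzero Laurent polynomial $x$, let $\init_\omega x$ be its homogeneous component of lowest weight.

The next lemma is a form of the statement that Qin's freezing operators preserve localized cluster monomials \cite{Qin24}. We include a proof for completeness.

\begin{lemma}\label{lem:initial}
Let $k$ be a mutable index. Suppose that $\hat y_k$ has nonzero weight, and that $\hat y_j$ has weight $0$ for every other mutable $j$. If $x$ is a localized cluster monomial, then $\init_\omega x$ is a localized cluster monomial for the seed obtained from $\Sigma$ by freezing $k$.
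\end{lemma}

\begin{proof}
Negating the exchange matrix preserves the clusters and inverts every $\hat y_j$. We may therefore assume that $\hat y_k$ has positive weight.

Let $I$ be the set of mutable indices other than $k$, and take $\Sigma'$ and $x'$ as in Theorem~\ref{thm:caoli}(i). By Theorem~\ref{thm:dwz}(ii), after a mutation in $I$, the coordinates of a $g$-vector in $I$ depend only on its previous coordinates in $I$. Hence $g:=g^{\Sigma'}(x)$ agrees with $g^{\Sigma'}(x')$ on $I$. The latter is the exponent vector of $x'$, so $g_j\ge0$ for all $j\in I$.

Let $F$ be the $F$-polynomial of $x$ with respect to $\Sigma'$. We claim that every nonconstant monomial of $F$ involves $y_k$. By Theorem~\ref{thm:dwz}(i), it suffices to prove this when $x$ is a cluster variable. If the claim fails, then the representation $M$ has a nonzero subrepresentation supported on $I$. Being nilpotent, this subrepresentation contains $S_j$ for some $j\in I$. Then $g_j<0$ by Theorem~\ref{thm:dwz}(iii), a contradiction.

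An exchange relation at $j\in I$ is homogeneous, because $\hat y_j$ has weight $0$. By \eqref{eq:ymutation}, such a mutation does not change the weight of any $\hat y_i$. By induction, the variables $p_i'$ of $\Sigma'$ are homogeneous, $\hat y_j'$ has weight $0$ for $j\in I$, and $\hat y_k'$ has positive weight. Applying \eqref{eq:separation} in the seed $\Sigma'$, and using the claim, we obtain
\[
\init_\omega x=z\cdot p_k^{g_k}\cdot\prod_{j\in I}(p_j')^{g_j}.
\]
Since $g_j\ge 0$ for $j\in I$, this is a localized cluster monomial once $k$ is frozen.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:insertion}}\label{sec:insertionproof}

After rotating, we may assume that the inserted column is $v_{n+1}$, so that
\[
(w_1,\dots,w_{m+1})=(v_{n-a+1},\dots,v_n,v_1,\dots,v_{m+1-a}).
\]
Put $\ell:=n-m$. The variables of $\Sigma_{n+1}$ are those of $\Sigma_n$, together with the frozen variables
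\[
\phi_i:=p_{i,\ell+1}=\det(v_1,\dots,v_{m-i},\,v_{n-i+2},\dots,v_n,\,v_{n+1})\qquad(1\le i\le m).
\]
By \eqref{eq:yhat}, for $1\le k<m$ the element $\hat y_{k,\ell}$ is $\phi_{k+1}/\phi_k$ times a Laurent monomial in the variables of $\Sigma_n$. No other $\hat y_{i,j}$ involves the $\phi$'s. Thus we recover $\Sigma_n$ from $\Sigma_{n+1}$ by freezing $(1,\ell),\dots,(m-1,\ell)$ and then discarding the $\phi$'s.

We first evaluate the $\phi_i$ at $v_{n+1}=u$. If $i>a$, then the columns of $\phi_i$ include $w_1,\dots,w_a$, whose span contains $u$. If $i<a$, then they include $w_{a+1},\dots,w_{m+1}$, whose span also contains $u$. If $i=a$, then the columns other than $u$ are $w_2,\dots,w_m$, and only the term $-\delta_1w_1$ of \eqref{eq:u} contributes. Therefore
\begin{equation}\label{eq:phi}
\phi_i\circ\iota=0\quad(i\ne a),\qquad \phi_a\circ\iota=\pm\delta_1\delta_{m+1}.
\end{equation}
Up to sign, both $\delta_1$ and $\delta_{m+1}$ are frozen variables of $R_n$.

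Since \eqref{eq:phi} holds for every $a$, the $\phi_i$ form a basis for the linear functions of $v_{n+1}$ over the field $\CC(V^n)$. Let $x$ be a cluster monomial of $R_{n+1}$, of degree $e$ in $v_{n+1}$. It follows that its Laurent expansion in $\Sigma_{n+1}$ is a homogeneous polynomial of degree $e$ in $\phi_1,\dots,\phi_m$. Let $c$ be the coefficient of $\phi_a^e$, which is a Laurent polynomial in the variables of $\Sigma_n$. By \eqref{eq:phi},
\begin{equation}\label{eq:pullback}
x\circ\iota=\pm c\,(\delta_1\delta_{m+1})^e.
\end{equation}
If $c=0$ we are done, so assume that $c\ne0$.

For $1\le k<m$, define a weight $\omega_k$ as follows. If $k<a$, give weight $1$ to $\phi_1,\dots,\phi_k$. If $k\ge a$, give weight $1$ to $\phi_{k+1},\dots,\phi_m$. Give weight $0$ to all other variables. Then $\hat y_{k,\ell}$ has weight $\pm1$, and every other $\hat y_{i,j}$ has weight $0$. Each $\omega_k$ is nonnegative on all terms of $x$, and is zero on $c\phi_a^e$. Moreover, each $\phi_i$ with $i\ne a$ has weight $1$ for some $\omega_k$. Hence
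\[
\init_{\omega_{m-1}}\cdots\init_{\omega_1}x=c\phi_a^e.
\]
We apply Lemma~\ref{lem:initial} a total of $m-1$ times, freezing $(1,\ell),\dots,(m-1,\ell)$ in turn. This shows that $c$ is a localized cluster monomial for $\Sigma_n$. By \eqref{eq:pullback}, so is $\pm x\circ\iota$.

Finally, $x\circ\iota$ is a polynomial, and the variables of a cluster are pairwise non-proportional irreducible polynomials. So no frozen variable can occur with a negative exponent, and $x\circ\iota\in\calM_n$. \qed

\subsection{Unused columns}

\begin{corollary}\label{cor:unused}
Let $f\in R_n$, and regard it as an element $\tilde f\in R_{n+1}$ by adding an unused column in any position. Then $f\in\calM_n$ if and only if $\tilde f\in\calM_{n+1}$.
\end{corollary}

\begin{proof}
We may assume that the new column is last. The comparison of $\Sigma_n$ and $\Sigma_{n+1}$ in Section~\ref{sec:insertionproof} shows that each cluster of $R_n$ extends to a cluster of $R_{n+1}$. This gives the forward direction. The converse follows from Theorem~\ref{thm:insertion}, since $f=\tilde f\circ\iota$.
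\end{proof}

From now on we write $\calM$ without a subscript, and add or remove unused columns freely. In particular, we always keep enough of them that there are at least $m+1$ columns in total.

\section{Planar circuits}\label{sec:circuits}

\subsection{Two admissible maps}

A map between lists of columns is \defn{admissible} if it is a composition of insertion maps and deletions of columns. By Theorem~\ref{thm:insertion} and Corollary~\ref{cor:unused}, pulling back along an admissible map preserves $\calM$. Formula \eqref{eq:u} treats left and right symmetrically up to sign, so each construction below also has a left-right reflection.

In the next two lemmas, all columns which are not mentioned are left unchanged. The first lemma makes a mirror image of a flag.

\begin{lemma}\label{lem:mirror}
Let $1\le a<m$. There is an admissible map which replaces consecutive columns $v_1,\dots,v_a$, followed by some auxiliary columns, with $v_1,\dots,v_a,v_1',\dots,v_a'$, where
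\[
v_1'\wedge\dots\wedge v_j'=h_j\cdot v_{a-j+1}\wedge\dots\wedge v_a\qquad(1\le j\le a)
\]
for nonzero polynomials $h_j$.
\end{lemma}

\begin{proof}
Take groups $P_a,\dots,P_1$ of auxiliary columns, each of size $m+1-a$. We construct $v_j'$ for $j=a,\dots,1$ in turn. Before step $j$, the list is
\[
v_1,\dots,v_a,\ v_{j+1}',\dots,v_a',\ P_j,\dots,P_1.
\]
Insert $v_j'$ just after $v_a$, using the $j$ columns to its left and the $m+1-j$ columns $v_{j+1}',\dots,v_a',P_j$ to its right. Then delete $P_j$.

By \eqref{eq:u}, $v_j'$ is a combination of $v_{a-j+1},\dots,v_a$ with polynomial coefficients. The coefficient of $v_{a-j+1}$ is
\[
\gamma_j=\pm\det(v_{a-j+2},\dots,v_a,\,v_{j+1}',\dots,v_a',\,P_j).
\]
Assume inductively that $\gamma_{j+1},\dots,\gamma_a$ are nonzero. By triangularity, the first $a-1$ columns of this determinant are generically independent. They do not involve $P_j$, so $\gamma_j\ne0$. Triangularity now gives the result, with $h_j=\pm\gamma_1\cdots\gamma_j$.
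\end{proof}

The second lemma intersects a flag with an adjacent subspace.

\begin{lemma}\label{lem:meet}
Let $1\le a,b<m$, and suppose that $c:=a+b-m\ge0$. Put $r:=m-b$. There is an admissible map which replaces consecutive columns $v_1,\dots,v_a,w_1,\dots,w_b$ with $v_1,\dots,v_r,u_1,\dots,u_b$, such that for $B:=w_1\wedge\dots\wedge w_b$ we have
\[
u_1\wedge\dots\wedge u_j=h_j\cdot(v_1\wedge\dots\wedge v_{r+j})\cap B\quad(1\le j\le c),
\qquad u_1\wedge\dots\wedge u_b=hB,
\]
where $h$ and the $h_j$ are nonzero polynomials.
\end{lemma}

\begin{proof}
Note that $a=r+c$ and $c<b$. We construct $u_j$ for $j=c,\dots,1$ in turn. Before step $j$, the list is
\[
v_1,\dots,v_{r+j},\ u_{j+1},\dots,u_c,\ w_{c-j+1},\dots,w_b.
\]
Insert $u_j$ just after $v_{r+j}$, using the $r+1$ columns to its left and the $b$ columns to its right. Then delete $v_{r+j}$ and $w_{c-j+1}$. At the end, set $u_j:=w_j$ for $j>c$.

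Suppose that the original columns are generic. Then $v_1,\dots,v_a$ are independent, and any $r$ of them are independent modulo $\langle B\rangle$. So $U_j:=\langle v_j,\dots,v_{r+j}\rangle\cap\langle B\rangle$ is a line, whose generator has a nonzero coefficient of $v_j$. Hence $U_1,\dots,U_c$ are independent. These lines depend on the $w$'s only through $\langle B\rangle$, so they are in general position with respect to the generic basis $w_1,\dots,w_b$ of $\langle B\rangle$.

It follows by descending induction that at step $j$, the last $b$ columns form a basis of $\langle B\rangle$, and that $u_j$ is a nonzero vector of $U_j$. Comparing dimensions, we get
\[
\langle u_1,\dots,u_j\rangle=\langle v_1,\dots,v_{r+j}\rangle\cap\langle B\rangle\quad(j\le c),
\qquad\langle u_1,\dots,u_b\rangle=\langle B\rangle.
\]
This proves the stated identities with nonzero rational functions $h_j$ and $h$.

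It remains to rule out denominators. An irreducible factor of the denominator of $h_j$ would divide every coordinate of $(v_1\wedge\dots\wedge v_{r+j})\cap B$. This meet vanishes only if $v_1,\dots,v_{r+j}$ are dependent, or $w_1,\dots,w_b$ are dependent, or these $m+j$ vectors together fail to span $V$. Since $r+j<m$, $b<m$, and $j\ge1$, each condition has codimension at least $2$. So there is no such factor. The same argument applies to $h$.
\end{proof}

\subsection{Circuits compute cluster monomials}

A \defn{wire} of \defn{type} $D$, where $D$ is a nonempty subset of $[1,m-1]$, is a tuple $(A_d)_{d\in D}$ with $A_d\in\Lambda^dV$. We think of it as a partial flag, and use the conventions $A_0:=1$ and $A_m:=\vol$. A wire is \defn{simple} if it has one component. We allow four operations on a cyclically ordered list of wires.
\begin{enumerate}
\item[(C)] \emph{Copy.} Replace a wire with two adjacent copies of it.
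\item[(F)] \emph{Forget.} Remove one component of a wire. If no component remains, remove the wire.
\item[(J)] \emph{Join.} Take a wire $(A_d)_{d\in D}$ adjacent to a simple wire $B$ of degree $b$, where $\max D+b\le m$. Replace the two with a single wire, whose components are $A_d\wedge B$ for $d\in D\cup\{0\}$ with $d+b<m$.
\item[(M)] \emph{Meet.} Take a wire $(A_d)_{d\in D}$ adjacent to a simple wire $B$ of degree $b$, where $\min D+b\ge m$. Replace the two with a single wire, whose components are $A_d\cap B$ for $d\in D\cup\{m\}$ with $d+b>m$.
\end{enumerate}
In (J) and (M), if $m-b\in D$, we also \defn{record} the scalar $A_{m-b}\wedge B$.

A \defn{planar circuit} is a finite sequence of operations, starting from the list of simple wires $v_1,\dots,v_n$. Its \defn{value} is the product of all recorded scalars.

\begin{theorem}\label{thm:circuit}
The value of every planar circuit lies in $\calM_n$.
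\end{theorem}

We prove this by working backward from the end of the circuit. Fix a cyclic list of types, and let $x$ be a polynomial in the components of wires of these types, which is homogeneous in each component. Assign to each wire of type $D$ its own block of $\max D$ consecutive columns, with the blocks in the given cyclic order. We say that a block is read \defn{from the left} if we set $A_d$ equal to the wedge of its first $d$ columns, and \defn{from the right} if we use its last $d$ columns. Choosing a reading of each block turns $x$ into a polynomial $\bar x$ in the columns. We call $x$ \defn{good} if $\bar x\in\calM$.

\begin{lemma}\label{lem:reading}
Whether $x$ is good does not depend on the choice of readings.
\end{lemma}

\begin{proof}
Suppose that $\bar x\in\calM$ when a given block is read from the left. Pull back along the map of Lemma~\ref{lem:mirror}, followed by deletion of $v_1,\dots,v_a$. By homogeneity, the result is a nonzero polynomial times the polynomial obtained by reading that block from the right. The latter lies in $\calM$ by Lemma~\ref{lem:factor} and Corollary~\ref{cor:unused}. The converse follows from the reflected construction.
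\end{proof}

\begin{lemma}\label{lem:operation}
Consider one operation, and let $x$ be a good polynomial in its output wires. Let $y$ be the pullback of $x$ to the input wires, multiplied by the recorded scalar if there is one. Then $y$ is good.
\end{lemma}

\begin{proof}
Each output component is multilinear in the input components on which it depends, so $y$ is homogeneous in each component. By Lemma~\ref{lem:reading}, we may choose the readings for $x$ and $y$ as we like.

(F) Read all blocks from the left. Then $\bar y$ is $\bar x$, possibly with some unused columns.

(C) In $\bar x$, read the first copy from the right and the second copy from the left. In $\bar y$, read the block from the right. The pullback of $\bar x$ along the map of Lemma~\ref{lem:mirror} is a nonzero polynomial times $\bar y$. Now apply Lemma~\ref{lem:factor}.

In the remaining cases we may assume, by reflection, that $B$ lies to the right of $(A_d)$. Let their blocks be $v_1,\dots,v_a$ and $w_1,\dots,w_b$, where $a=\max D$.

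(J) Read the block $v_1,\dots,v_a$ from the right. Then $A_d\wedge B$ is the wedge of the last $d+b$ columns of $v_1,\dots,v_a,w_1,\dots,w_b$. So the pullback of $x$ is $\bar x$, with the output block read from the right, and possibly with some unused columns. A scalar is recorded only if $a+b=m$. In this case it is a determinant of $m$ consecutive columns, and multiplying by a frozen variable preserves $\calM$.

(M) Read the block $v_1,\dots,v_a$ from the left. The output block has length $b$. Call it $u_1,\dots,u_b$, read it from the left, and place $r=m-b$ unused columns $v_1,\dots,v_r$ just before it. If $r\in D$, multiply $\bar x$ by the frozen variable $\det(v_1,\dots,v_r,u_1,\dots,u_b)$. Now pull back along the map of Lemma~\ref{lem:meet}. Each output component becomes a nonzero polynomial times the corresponding $A_d\cap B$, and the determinant becomes $h\cdot A_r\wedge B$. The result is therefore a nonzero polynomial times $\bar y$, and Lemma~\ref{lem:factor} applies.
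\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:circuit}]
The constant $1$ is a good polynomial in the final list of wires. Applying Lemma~\ref{lem:operation} to the operations in reverse order, we find that the value is a good polynomial in the initial list. For that list, the blocks are the individual columns $v_1,\dots,v_n$.
\end{proof}

\section{Trees}\label{sec:trees}

\subsection{Evaluating a branch}

The \defn{branch} of a directed edge $e$ in a plabic tree consists of $e$ and everything behind it, with all edges directed toward $e$. By planarity, the leaves of a branch are consecutive among the leaves of the tree.

\begin{lemma}\label{lem:branch}
Suppose that the leaves of the branch of $e$ are consecutive wires, and that $1\le a_f\le m$ for all edges $f$ of the branch. Then there is a sequence of operations on these wires, whose recorded scalars have product $s$, with the following outcome.
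\begin{enumerate}[(i)]
\item If $a_e<m$, one simple wire $A$ remains, and $A_e=\pm sA$.
\item If $a_e=m$, no wire remains, and $A_e=\pm s\cdot\vol$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the branch. There is nothing to do if the tail of $e$ is a leaf. Otherwise, evaluate the incoming branches first. If there is only one, we are done.

If the tail is white and there are several incoming edges, then they all have degree less than $m$. Their partial sums are at most $m$, and only the last can equal $m$. Combine the wires in order using (J), each time using (F) to forget the component $B$.

If the tail is black, then incoming edges of degree $m$ contribute only scalars, which have already been recorded. The partial meets of the others have degree at least $a_e\ge1$. Combine them in order using (M) and (F).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For part (i), first use (C) and (F) to replace each $v_i$ with one copy for each edge at the boundary vertex $i$. The wires now correspond to the leaves of a planar forest.

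The components of this forest partition the leaves in a noncrossing way, so some component has consecutive leaves. Root this component at the white vertex adjacent to its last leaf, and attach a formal outgoing edge $e$ to the root. By Section~\ref{sec:webs}, we have $a_e=m$, all other degrees lie in $[1,m-1]$, and $\pm A_e$ is the invariant of the component. Lemma~\ref{lem:branch} records this invariant and removes the corresponding wires. Repeating this for the remaining components, we obtain a planar circuit with value $\pm[W]$. Theorem~\ref{thm:circuit} now gives part (i).

For part (ii), it remains to show that $[W]$ is nonzero and irreducible. The evaluation above uses binary joins and meets. Every intermediate result $A$ has degree $a\in[1,m-1]$, and the last step pairs two such results of complementary degrees. Each $A$ is a polynomial map $V^S\to\Lambda^aV$, where $S$ is its set of leaves, and the two arguments of each step have disjoint sets of leaves.

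We claim that the zero set $Z_A\subseteq V^S$ of each intermediate result has codimension at least $2$. This holds for a leaf, since $m\ge2$. Suppose that it holds for $A$. The map
\[
V^S\setminus Z_A\to\Gr(a,V),\qquad v\mapsto\langle A(v)\rangle,
\]
is $\GL(V)$-equivariant. Since $\GL(V)\to\Gr(a,V)$ has local sections, the map is a Zariski locally trivial fibration. Its fibre is irreducible, because its total space is.

Now let $A$ and $B$ be the arguments of one step, of degrees $a$ and $b$. The pairs of subspaces which are not in general position form an irreducible subvariety of $\Gr(a,V)\times\Gr(b,V)$, of codimension $|a+b-m|+1$. Its preimage under the product of the two fibrations is irreducible, and has the same codimension. The zero set of the join or meet is the union of this preimage with the loci $A=0$ and $B=0$. When $a+b\ne m$, this proves the claim by induction.

At the last step we have $a+b=m$. So the zero set of $[W]$ is a proper subset with exactly one irreducible component of codimension $1$. Hence $[W]$ is a nonzero multiple of a power of an irreducible polynomial. It is multilinear, so it is irreducible. By part (i), it is a multiple of a cluster variable. \qed

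\subsection{Proof of Theorem~\ref{thm:adjacency}}

Every $A_e$ is a nonzero polynomial. Indeed, the branches arriving at a vertex involve disjoint sets of columns, so by induction and equivariance we can put their subspaces in general position. Their join or meet is then nonzero, because $1\le a_e\le m$. In particular, $t_j\ne0$ for all $j$.

\subsubsection{Compatibility}

We show that $t_it_j\in\calM$ for any two leaves $i\ne j$. This implies that the irreducible factors of $t_1,\dots,t_n$ are, up to scalars, cluster variables which pairwise lie in a common cluster. Part (i) then follows from Theorem~\ref{thm:caoli}(ii).

Consider the path from $i$ to $j$, and the side branches directed into it. List the elements $A_e$ of these branches as $B_1,\dots,B_q$, in an order compatible with the order of the vertices along the path and with the planar order on each side. Let $*_k$ be $\wedge$ or $\cap$, according to whether $B_k$ arrives at a white or a black vertex. Define
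\[
E_0':=v_i,\quad E_k':=E_{k-1}'*_kB_k,\qquad\text{and}\qquad E_0:=1,\quad E_k:=E_{k-1}*_kB_k.
\]
Since $G$ is balanced, $1\le\deg E_k'\le m$. Also, $\deg E_k=\deg E_k'-1$. We claim that
\begin{equation}\label{eq:titj}
t_j=\pm E_q'\qquad\text{and}\qquad t_i=\pm E_q\wedge v_j.
\end{equation}
The first equality is the definition of $t_j$. For the second, set $C_q:=v_j$ and $C_{k-1}:=B_k*_kC_k$, so that $C_0=\pm t_i$ and $\deg E_k+\deg C_k=m$. Join and meet are associative, and agree in complementary degrees, up to sign. Hence $E_k\wedge C_k=\pm E_{k-1}\wedge C_{k-1}$ for all $k$, which proves \eqref{eq:titj}.

We now compute both sequences with a single wire. First evaluate the side branches using Lemma~\ref{lem:branch}. The cyclic list then consists of $v_i$, the wires from one side of the path, $v_j$, and the wires from the other side in reverse order.

We absorb the side wires into the wire $v_i$, one at a time. By our choice of order, the next side wire is always adjacent to it. After step $k$, this wire will have as its components those of $E_k$ and $E_k'$ whose degrees lie in $[1,m-1]$, up to signs and factors which have already been recorded. Write $a:=\deg E_{k-1}$ and $b:=\deg B_k$. There are three cases.
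\begin{itemize}
\item If $b=m$, then $*_k$ is a meet, and $B_k$ contributes only a scalar which has already been recorded. We do nothing.
\item If $b<m$ and $*_k$ is a join, then $a+1+b\le m$, so (J) applies. It produces $E_k$, which is the component $B$ when $a=0$. It also produces $E_k'$, or records it when it has degree $m$.
\item If $b<m$ and $*_k$ is a meet, then $a+b\ge m$, so (M) applies. It produces $E_k'$, which is the component $B$ when $a+1=m$. It also produces $E_k$, or records it when it has degree $0$.
\end{itemize}
After each step we forget any other component. At the end $\deg E_q'=m$, so the wire is simple of degree $m-1$, and we join it with $v_j$.

By \eqref{eq:titj} and multilinearity, $t_it_j$ is, up to sign, the product of the recorded scalars, where those from the side branches are taken twice. So the value of the circuit is nonzero, and $t_it_j$ divides its square. Theorem~\ref{thm:circuit} and Lemma~\ref{lem:factor} give $t_it_j\in\calM$, as required.

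\subsubsection{Flows}

Fix a point of the open set $\Omega:=\{t_1\cdots t_n\ne0\}\subseteq V^n$, and a leaf $j$. Direct all edges toward $j$. Since $t_j\ne0$, multilinearity shows that $A_e\ne0$ for each of these edges.

We claim that the solutions of the flow equations on the branch of $e$ are mapped isomorphically onto $\langle A_e\rangle$ by the coordinate $\xi_e$. This is clear at a leaf. At a white vertex, the incoming subspaces are independent because their join is nonzero, and $\xi_e$ ranges over their direct sum. At a black vertex, $\xi_e$ ranges over the intersection of the incoming subspaces, which is represented by their nonzero meet. This proves the claim by induction.

For the edge into $j$, we have $\langle A_e\rangle=V$. Hence each value of $\tau_j$ extends to exactly one flow. Since $j$ was arbitrary, the space of flows is one-dimensional, and a nonzero flow has all $\tau_j\ne0$.

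Over $\Omega$, the flows form the kernel of a polynomial matrix of constant corank $1$. Therefore each $\tau_i/\tau_j$ is a regular, nowhere vanishing function on $\Omega$. Such a function is a scalar times a Laurent monomial in the irreducible factors of $t_1\cdots t_n$. Part (ii) now follows from part (i). \qed

\section{Discussion and open problems}\label{sec:discussion}

\subsection{Webs with cycles}

Theorem~\ref{thm:main} concerns a diagram which is at once planar and a forest. The conjecture of Fomin and Pylyavskyy \cite{FP16} allows the planar diagram and the forest diagram of an invariant to be different, and it also includes a converse. We have not addressed these statements. Planar circuits are more flexible than forests, since they may copy intermediate results, and admissible maps offer further freedom.

\begin{problem}
Is every cluster variable of $R_n$ a factor of the pullback of a Pl\"ucker coordinate along an admissible map, after adding unused columns?
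\end{problem}

\subsection{Promotion maps and general positroid cells}

The authors of \cite{EPSTW25} conjecture that their promotion maps are quasi-cluster homomorphisms. Our method shows that admissible maps preserve cluster monomials up to scalars, but it does not identify the resulting seeds, since the seed $\Sigma'$ in Lemma~\ref{lem:initial} comes from an existence theorem.

\begin{problem}
Given a balanced plabic tree, describe an explicit seed which contains all irreducible factors of $t_1\cdots t_n$.
\end{problem}

Finally, the proof of Theorem~\ref{thm:adjacency} uses the unique path between two leaves. It does not apply to a positroid cell whose plabic graph has cycles, and it would be interesting to know which of these cells can be handled by planar circuits.

\end{document}
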